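\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
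\newcommand{\sE}{\mathsf E}
\newcommand{\pv}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightsquigarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}

\begin{center}
{\bfseries\Large Asymptotic Size of the Bootstrap Likelihood Ratio Test\\[0.3em]
for the Number of Mixture Components}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The parametric bootstrap likelihood ratio test is a standard way to decide whether a mixture has at most $p$ components. We settle the question of whether it controls its type I error over the whole null hypothesis: it does not. Under second-order strong identifiability, we derive the joint weak limit of the statistic and its bootstrap distribution, which gives three conclusions. First, the test is asymptotically exact at a fixed null with exactly $p$ components. Second, it can fail at a fixed null with fewer components: for a suitable curved Gaussian location family, the test of two against three components rejects a single Gaussian with limiting probability arbitrarily close to one. Third, for ordinary univariate Gaussian location mixtures on a long enough parameter interval, the asymptotic size exceeds the nominal level for every $p\geq2$ and every level. An explicit lower bound on the size tends to one as $p$ grows. The same bound applies to the probability that sequential testing overestimates the order. The $m$-out-of-$n$ bootstrap does not restore the level. Maximizing the bootstrap $p$-value over a confidence set does, at every sample size, with an arbitrarily small loss of local power.
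\end{abstract}

\section{Introduction}\label{sec:intro}

The number of components of a finite mixture is often the main finding of an analysis, since each component is read as a separate subpopulation. Given a kernel $\{f_\theta:\theta\in\Theta\}$, a mixing measure $G=\sum_j\pi_j\delta_{\theta_j}$ determines the density
\[
 p_G(x)=\sum_j\pi_jf_{\theta_j}(x).
\]
Let $\cO_j$ be the set of mixing measures on $\Theta$ with at most $j$ atoms, and let $\ell_n$ be the log-likelihood of an independent sample of size $n$. For $p<k$, the hypothesis $G\in\cO_p$ is tested within $\cO_k$ by the statistic
\[
 T_n:=2\Bigl\{\max_{G\in\cO_k}\ell_n(G)-\max_{G\in\cO_p}\ell_n(G)\Bigr\}.
\]
Its null distribution is not asymptotically chi-squared. The usual remedy is to fit the null model, simulate samples of size $n$ from the fit, and compare $T_n$ with the simulated statistics. This is the \emph{bootstrap likelihood ratio test} (BLRT).

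There are two senses in which such a test can have asymptotic level $\alpha$. It is \emph{pointwise valid} if its limiting rejection probability is at most $\alpha$ at every fixed $G\in\cO_p$. It is \emph{uniformly valid} if this holds after taking the supremum over $\cO_p$ at each $n$. Neither property is routine when $p\geq2$, because the null model is then singular itself. It contains mixtures with fewer components, as well as mixtures whose components are barely detectable.

\subsection{Related literature}

The BLRT goes back to \citet{Aitkin1981} and \citet{McLachlan1987}. It is implemented in standard software \citep{Scrucca2016}, and it was the best performing criterion in the simulations of \citet{Nylund2007}. Its theoretical support is limited. \citet{FengMcCulloch1996} motivate it through consistency of the fitted density. \citet{KasaharaShimotsu2019} prove bootstrap validity for normal mixtures when the null order is the true order. \citet{Wasserman2020} point out that the test has no general type I error guarantee, and they propose a valid but conservative alternative based on sample splitting. To our knowledge, neither pointwise nor uniform validity over $\cO_p$ has been proved or disproved for $p\geq2$.

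The statistic itself is better understood. For compact $\Theta$ its limit is a functional of a Gaussian process, both under a fixed null and under contiguous alternatives \citep{DacunhaGassiat1999,LiuShao2003,Azais2009}. For one against two Gaussian components with unrestricted means, the statistic diverges, and its behavior is governed by the maximum of a stationary Gaussian process \citep{Hartigan1985,LiuShao2004}. \citet{HallStewart2005} study alternatives near the resulting detection threshold. Section~\ref{sec:size} uses the same stationary approximation, but places several components of the \emph{null} at that threshold.

That the bootstrap can fail at irregular points is well known \citep{Beran1997,Andrews2000}, including for extremes of several parameters \citep{HallMiller2010}. Subsampling and the $m$-out-of-$n$ bootstrap can fail uniformly even when they are pointwise consistent \citep{AndrewsGuggenberger2010}. The closest work to ours is that of \citet{DrtonWilliams2011}. They obtain the asymptotic size of bootstrap likelihood ratio tests from a finite-dimensional normal limit experiment, and find that an inconsistent bootstrap can be either conservative or liberal. Inconsistency alone therefore does not decide the question for mixtures. The mixture limit experiment is also infinite-dimensional, and both hypotheses become nonconvex cones.

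Our main tool is the description of these cones by \citet{LePhamRinaldoHo2026}. They show that each spare component is used either to split a true atom locally or to create a nonlocal atom of vanishing weight, subject to an exact component budget. They also show that the rescaled maximum likelihood density converges to the almost surely unique maximizer of a Gaussian criterion over the resulting cone. Their purpose is a limit law for the Wasserstein estimation error, and they do not consider the BLRT.

\subsection{Contributions}

The bootstrap resamples from the fitted null density, so its behavior depends on where the null likelihood is maximized, as well as on the maximum value. We apply the Gaussian argmax description twice, once to the data and once to the bootstrap sample. Theorem~\ref{thm:limit} gives the resulting joint limit of $T_n$ and its bootstrap law. It yields the expected exactness at nulls with exactly $p$ atoms, for every strongly identifiable kernel (Corollary~\ref{cor:regular}).

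Our two main results answer both validity questions in the negative.
\begin{enumerate}[label=(\roman*)]
\item \emph{Pointwise validity fails.} There is a Gaussian location family, with means on a polynomial curve, for which the BLRT of two against three components rejects a fixed one-component null with limiting probability as close to one as desired (Theorem~\ref{thm:pointwise}).
\item \emph{Uniform validity fails in the simplest mixture model.} Take the kernel $N(\theta,1)$ with $\theta\in[-R,R]$, and let $k=p+1$. Theorem~\ref{thm:size} computes the rejection probability along explicit null sequences, as $n\to\infty$ and then $R\to\infty$. For every $p\geq2$ and every $\alpha$, one of these sequences gives a limit above $\alpha$. For fixed $\alpha$, the limit can be made as large as $1-p^{-1+o(1)}$ as $p\to\infty$ (Corollary~\ref{cor:size}).
\end{enumerate}
The bounds in (ii) also apply to the usual rule that tests $j$ against $j+1$ components until the first acceptance. The selected order is therefore not an honest lower confidence bound for the true order, although such bounds exist \citep{Donoho1988}.

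We then examine two remedies. The $m$-out-of-$n$ bootstrap also fails: at nominal level $0.05$ its size exceeds $0.29$ already for $p=2$ and large $R$ (Proposition~\ref{prop:mn}). The maximized $p$-value of \citet{BergerBoos1994} has the correct level for every $n$, and we show that it retains almost all of the local power of the BLRT (Theorem~\ref{thm:repair}).

\subsection{Organization of the article}

Section~\ref{sec:model} defines the test and states the assumptions and the results we import. Section~\ref{sec:limit} derives the bootstrap weak limit and treats fixed nulls. Section~\ref{sec:size} studies the size in Gaussian location mixtures, Section~\ref{sec:repair} gives the corrected test, and Section~\ref{sec:discussion} discusses the scope of the results. The appendices contain the proofs.

\section{Notations and preliminaries}\label{sec:model}

We write $\weakto$ for weak convergence, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $a^+=\max\{a,0\}$. The space $\mathcal P(\RR)$ of probability laws on $\RR$ carries the Prokhorov metric $d_{\mathrm P}$.

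\subsection{Mixing measures and the bootstrap test}

Let $\Theta\subset\RR^d$ be compact and convex, and fix $1\leq p<k$. Let $\widehat G_{n,j}$ be a measurable global maximizer of $\ell_n$ over $\cO_j$. We write $\PP_G$ for sampling from $p_G$, and $\sL_n(G)$ for the law of $T_n$ under $\PP_G$. The bootstrap $p$-value, with no Monte Carlo error, is
\[
 \pv_n:=\sL_n(\widehat G_{n,p})\bigl([T_n,\infty)\bigr).
\]
The BLRT rejects when $\pv_n\leq\alpha$. By its \emph{asymptotic size} we mean
\[
 \liminf_{n\to\infty}\ \sup_{G\in\cO_p}\PP_G(\pv_n\leq\alpha).
\]
Using the lower limit only strengthens our negative results. If $\pv_n^{(j)}$ is the $p$-value for $\cO_j$ within $\cO_{j+1}$, the \emph{sequential order estimator} is $\widehat k_n:=\inf\{j\geq1:\pv_n^{(j)}>\alpha\}$.

The analysis is local around a reference measure $G_*=\sum_{i=1}^q\pi_i^*\delta_{\theta_i^*}$ with $q\leq p$ distinct interior atoms and positive weights. Let $P_*$ be the law with density $p_*=p_{G_*}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(P_*)$. Put
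\[
 h_{n,G}:=\sqrt n\,(p_G/p_*-1),\qquad \cH_{n,j}:=\{h_{n,G}:G\in\cO_j\}.
\]
For $A\subset L^2(P_*)$, write $A^M=\{g\in A:\|g\|\leq M\}$. Throughout, $\WW$ is an isonormal Gaussian process on $L^2(P_*)$.

\subsection{Assumptions}

We work under the three conditions of \citet{LePhamRinaldoHo2026}.

\begin{assumption}[Smoothness]\label{ass:smooth}
For almost every $x$, the function $\theta\mapsto f_\theta(x)$ is positive on $\Theta$ and of class $C^3$ near $\Theta$. Its derivatives of orders $0$ to $3$, divided by $p_*$, are bounded uniformly on $\Theta$ by a function in $L^{2+\eps}(P_*)$ for some $\eps>0$.
\end{assumption}

\begin{assumption}[Consistency]\label{ass:gc}
The class $\{\log p_G:G\in\cO_k\}$ has an integrable envelope and is Glivenko--Cantelli under $P_*$. The only $G\in\cO_k$ with $p_G=p_*$ is $G_*$.
\end{assumption}

\begin{assumption}[Second-order strong identifiability]\label{ass:id}
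For any at most $2k$ distinct points of $\Theta$, the kernel and its distinct partial derivatives of orders one and two at these points are linearly independent.
\end{assumption}

All three hold for Gaussian location kernels with known covariance \citep[Corollary~2.4]{LePhamRinaldoHo2026}.

\subsection{Tangent sets and the component budget}

For $q\leq j\leq k$, let $\cT_j$ be the cone of functions
\begin{equation}\label{eq:tangent}
 \frac1{p_*}\Bigl[\sum_{i=1}^q\Bigl\{a_if_{\theta_i^*}+b_i^\top\nabla f_{\theta_i^*}
 +\tfrac12\tr(C_i\nabla^2f_{\theta_i^*})\Bigr\}+\int f_\theta\,d\nu(\theta)\Bigr].
\end{equation}
Here the $C_i$ are positive semidefinite, $\nu$ is a finitely supported nonnegative measure on $\Theta$ that does not charge the $\theta_i^*$, and
\begin{equation}\label{eq:budget}
 \sum_ia_i+\nu(\Theta)=0,\qquad |\operatorname{supp}\nu|+\sum_i\rank(C_i)\leq j-q.
\end{equation}

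\begin{proposition}[\citealp{LePhamRinaldoHo2026}]\label{prop:import}
Suppose Assumptions~\ref{ass:smooth}--\ref{ass:id} hold and the data are drawn from $P_*$. Let $q\leq j\leq k$ and $M>0$.
\begin{enumerate}[label=(\roman*)]
\item The sets $\cH_{n,j}^M$ and $\cT_j^M$ are compact, and $\cH_{n,j}^M\to\cT_j^M$ in Hausdorff distance. For large $n$ they lie in one compact $P_*$-Donsker set $K_M$ of mean-zero functions.
\item With $\mathbb G_n$ the empirical process, uniformly over $G\in\cO_k$ with $\|h_{n,G}\|\leq M$,
\[
 \ell_n(G)-\ell_n(G_*)=\mathbb G_nh_{n,G}-\tfrac12\|h_{n,G}\|^2+o_P(1).
\]
\item There are a neighborhood of $G_*$ in $\cO_k$ and variables $Z_n=O_P(1)$ such that, with probability tending to one, $\ell_n(G)-\ell_n(G_*)\leq Z_n\|h_{n,G}\|-\|h_{n,G}\|^2/8$ on that neighborhood. Outside it, the supremum of $\ell_n(G)-\ell_n(G_*)$ tends to $-\infty$ in probability.
\item A version of $\WW$ is continuous on every $K_M$. Almost surely, $\WW(g)-\|g\|^2/2$ has a unique maximizer over $\cT_j$, and a unique maximizer over $\cT_j^M$.
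\end{enumerate}
\end{proposition}

These statements are Proposition~3.1, Lemmas~A.5 and B.1--B.3, and steps in the proofs of Lemmas~A.1 and A.6 and Theorem~3.4 of that paper. They are stated there for $j>q$. The proofs apply unchanged to $j=q$, which is the regular parametric case. By (iii), for any random $B_n=O_P(1)$,
\begin{equation}\label{eq:localize}
 \sup\bigl\{\|h_{n,G}\|:G\in\cO_k,\ \ell_n(G)\geq\ell_n(G_*)-B_n\bigr\}=O_P(1).
\end{equation}

\section{Likelihood geometry and the bootstrap weak limit}\label{sec:limit}

In this section, we reduce the BLRT to a bootstrap test between two cones in a Gaussian shift experiment. We then use the reduction to study fixed nulls.

\subsection{The limiting bootstrap experiment}

For $h\in\cT_k$, the limiting observation is $Y=\WW+\langle h,\cdot\rangle$. Define
\[
 S_j(Y):=\max_{g\in\cT_j}\{2Y(g)-\|g\|^2\},\qquad T(Y):=S_k(Y)-S_p(Y).
\]
Let $H_j(Y)$ be the maximizer in $S_j(Y)$, and let $\sL(h)$ be the law of $T(Y)$. The laws of $Y$ and $\WW$ are equivalent, so $H_j(Y)$ exists and is unique almost surely.

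\begin{theorem}[Joint weak limit of the statistic and its bootstrap law]\label{thm:limit}
Under Assumptions~\ref{ass:smooth}--\ref{ass:id}, let $G_n\in\cO_k$ satisfy $h_{n,G_n}\to h\in\cT_k$. Then, under $\PP_{G_n}$,
\begin{equation}\label{eq:joint}
 \bigl(T_n,\ \sL_n(\widehat G_{n,p})\bigr)\weakto\bigl(T(Y),\ \sL(H_p(Y))\bigr)
 \qquad\text{in }\RR\times\mathcal P(\RR).
\end{equation}
The convergence is joint over all pairs of orders between $q$ and $k$. If $m_n\to\infty$ and $m_n/n\to0$, then $\sL_{m_n}(\widehat G_{n,p})\to\sL(0)$ in probability.
\end{theorem}

The proof is in Appendix~\ref{app:limit}. A correct calibration would use $\sL(h)$. The bootstrap replaces $h$ by $H_p(Y)$, which has an error of order one. This is harmless when $\sL$ is constant on $\cT_p$, as it is in the following case.

\begin{corollary}[Exactness at regular nulls]\label{cor:regular}
In the setting of Theorem~\ref{thm:limit}, suppose that $q=p$ and $0<\alpha<1/2$. With $\overline F(t)=\sL(0)((t,\infty))$,
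\[
 \PP_{G_n}(\pv_n\leq\alpha)\longrightarrow\operatorname{pow}_h(\alpha):=\PP\{\overline F(T(Y))\leq\alpha\}.
\]
The function $\operatorname{pow}_h$ is continuous on $(0,1/2)$, and $\operatorname{pow}_h(\alpha)=\alpha$ for every $h\in\cT_p$.
\end{corollary}

\subsection{Example: one true component}\label{subsec:one}

Let $d=1$, $G_*=\delta_0$ and $k=p+1$. With primes denoting derivatives in $\theta$, define
\[
 Q_\theta:=\frac{f_\theta-f_0-\theta f_0'}{\theta^2f_0}\quad(\theta\neq0),\qquad Q_0:=\frac{f_0''}{2f_0}.
\]
The direction $Q_0$ is a local split, and $Q_\theta$ with $\theta\neq0$ is a nonlocal component. Each costs one unit of the budget \eqref{eq:budget}, so
\begin{equation}\label{eq:cones}
 \cT_{1+r}=\RR\,\frac{f_0'}{f_0}+\cC_r,\qquad
 \cC_r:=\Bigl\{\sum_{j=1}^rc_jQ_{\theta_j}:c_j\geq0,\ \theta_j\in\Theta\Bigr\}.
\end{equation}
In all our examples, every $Q_\theta$ is orthogonal to $f_0'/f_0$. The linear part then cancels from the statistic, and
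\begin{equation}\label{eq:V}
 T(Y)=V_p(Y)-V_{p-1}(Y),\qquad V_r(Y):=\max_{g\in\cC_r}\{2Y(g)-\|g\|^2\}.
\end{equation}
If $\widehat g_r$ denotes the maximizer in $V_r(Y)$, the limiting bootstrap law is $\sL(\widehat g_{p-1})$.

\subsection{Failure at a fixed null}

\begin{theorem}[The BLRT is not pointwise valid]\label{thm:pointwise}
Let $p=2$, $k=3$, and $\alpha,\eps\in(0,1)$. There is a polynomial curve $\mathbf m$ from $[-1,1]$ into a Euclidean space, with $\mathbf m(0)=0$, such that the kernel $N(\mathbf m(\theta),I)$ satisfies Assumptions~\ref{ass:smooth}--\ref{ass:id} at $G_*=\delta_0$ and
\[
 \liminf_{n\to\infty}\PP_{\delta_0}(\pv_n\leq\alpha)\geq1-\eps.
\]
\end{theorem}

The full proof is given in Appendix~\ref{app:pointwise}.

\begin{proof}[Proof sketch of Theorem~\ref{thm:pointwise}]
We choose the curve so that one spare atom can fit any direction in a space $\sA$ of large dimension $N$. Two spare atoms can instead fit any direction in an orthogonal space $\sB$ of dimension $2N$, but they cannot fit both spaces at once. Hence $V_1\approx N$, $V_2\approx2N$, and $T\approx N$. The fitted null retains the noise in $\sA$, and the bootstrap adds an independent copy of it. In the bootstrap sample $V_1\approx V_2\approx2N$, so the bootstrap statistic is $o(N)$.
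\end{proof}

\begin{remark}[Sequential testing at a fixed null]
Theorem~\ref{thm:pointwise} does not affect $\widehat k_n$. At a fixed $G_*$, the event $\widehat k_n>q$ requires rejection of the regular null $\cO_q$, to which Corollary~\ref{cor:regular} applies. The failure in the next section does affect $\widehat k_n$.
\end{remark}

\section{Asymptotic size in Gaussian location mixtures}\label{sec:size}

In this section $f_\theta(x)=\varphi(x-\theta)$, $\Theta=[-R,R]$, $p\geq2$, and $k=p+1$. We write $s=p-1$ for the number of spare atoms that the null model has at $G_*=\delta_0$.

\subsection{Null components at the detection threshold}

Put $e_\theta=Q_\theta/\|Q_\theta\|$. For large $R$, the highest peaks of the noise $\theta\mapsto\WW(e_\theta)$ are close to
\[
 u=u_R:=\sqrt{2\log(R/\pi)}.
\]
We construct null measures whose $s$ spare atoms each carry a signal of strength $u+a$. Fix $a\in\RR$ and take $R$ large enough that $u+a>0$. Let $\eta_j=(j-1)R/s$ for $1\leq j\leq s$, and set
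\[
 \tau^2=\sqrt2\,(u+a),\qquad c_j=\frac{u+a}{(e^{\eta_j^2}-1-\eta_j^2)^{1/2}}\quad(2\leq j\leq s).
\]
For large $n$, the measure
\begin{equation}\label{eq:Gn}
 G_n^a:=\Bigl(1-\sum_{j=2}^s\frac{c_j}{\sqrt n}\Bigr)
 \frac{\delta_{-\tau n^{-1/4}}+\delta_{\tau n^{-1/4}}}2
 +\sum_{j=2}^s\frac{c_j}{\sqrt n}\,\delta_{\eta_j}
\end{equation}
has exactly $p$ atoms. For $p=2$ it is a balanced symmetric two-component mixture. We also allow $a=-\infty$, with $G_n^{-\infty}:=\delta_0$.

The limit is expressed through the following variables. Let $z_1,\ldots,z_s$ be independent $N(a,1)$ variables, all equal to $-\infty$ if $a=-\infty$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit-rate Poisson process on $(0,\infty)$. Define
\[
 D:=\#\{j:z_j\leq0\},\qquad F_z(t):=\PP(\Gamma'_{D'+1}\leq t\mid z).
\]
Here $\Gamma'$ is an independent copy of $\Gamma$ and, given $z$, the variable $D'$ is a sum of independent Bernoulli variables with means $\Phi(-z_j^+)$. Finally, let
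\begin{equation}\label{eq:Psi}
 \Psi_p(\alpha,a):=\PP\{F_z(\Gamma_{D+1})\leq\alpha\},\qquad
 \Psi_p^0(\alpha,a):=\PP\{D=0,\ F_z(\Gamma_1)\leq\alpha\}\leq\Psi_p(\alpha,a).
\end{equation}

\subsection{The limiting rejection probability}

\begin{theorem}[Rejection and overestimation probabilities]\label{thm:size}
For every $p\geq2$, $\alpha\in(0,1)$ and $a\in[-\infty,\infty)$,
\begin{align}
 \lim_{R\to\infty}\limsup_{n\to\infty}\bigl|\PP_{G_n^a}(\pv_n\leq\alpha)-\Psi_p(\alpha,a)\bigr|&=0,\label{eq:sizelimit}\\
 \liminf_{R\to\infty}\liminf_{n\to\infty}\PP_{G_n^a}(\widehat k_n>p)&\geq\Psi_p^0(\alpha,a).\label{eq:seqlimit}
\end{align}
\end{theorem}

The results of this section are proved in Appendix~\ref{app:size}.

\begin{proof}[Proof sketch of Theorem~\ref{thm:size}]
With $r$ spare atoms, the likelihood selects the $r$ highest peaks of $\theta\mapsto Y(e_\theta)$. The statistic is therefore the squared height of the peak of rank $s+1$. The signal peaks have heights about $u+z_j$, while the leading noise peaks lie within $O_P(1/u)$ of $u$. Each of the $D$ signals that falls below $u$ releases an atom of the null fit, and that atom absorbs a noise peak. Thus $T$ is determined by the noise peak of rank $D+1$, and $T-u^2\approx-2\log\Gamma_{D+1}$.

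The fitted null has signals of strength $u+z_j^+$, to which the bootstrap adds fresh noise. For large $a$, a signal is lost with probability $\Phi(-a)$ in the data, but with probability about $\Phi(-a/\sqrt2)$ in a bootstrap sample. The bootstrap null fits then absorb too many noise peaks, and the critical value is too small.
\end{proof}

\begin{corollary}[The BLRT is not uniformly valid]\label{cor:size}
Let $\alpha\in(0,1)$ and $\overline\Psi_p(\alpha):=\sup_{a\in\RR}\Psi_p^0(\alpha,a)$.
\begin{enumerate}[label=(\roman*)]
\item For every $p\geq2$, $\overline\Psi_p(\alpha)>\alpha$.
\item As $p\to\infty$, $\overline\Psi_p(\alpha)\geq1-p^{-1+o(1)}$.
\item For fixed $p$ and $a\in\RR$, as $\alpha\downarrow0$,
\[
 \frac{\Psi_p^0(\alpha,a)}{\alpha}\longrightarrow\lambda(a)^{p-1},\qquad
 \lambda(a):=\int_0^\infty\frac{\varphi(z-a)}{\Phi(z)}\,dz.
\]
\end{enumerate}
For every $c<\overline\Psi_p(\alpha)$ and all sufficiently large $R$, both the asymptotic size of the BLRT and $\liminf_n\sup_{G\in\cO_p}\PP_G(\widehat k_n>p)$ exceed $c$.
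\end{corollary}

Numerically, $\lambda(1.6)\approx1.07$. The distortion exhibited here is therefore mild for small $p$, but at small levels it grows geometrically with the number of weak components.

\begin{remark}[The singular null itself is conservative]
For $a=-\infty$ we have $D=s$, while $D'$ is binomial with parameters $s$ and $1/2$. Then $F_z$ is strictly larger than the distribution function of $\Gamma_{s+1}$ on $(0,\infty)$, so $\Psi_p(\alpha,-\infty)<\alpha$. Examining only $\delta_0$ and fixed regular nulls would thus give no sign of the failure.
\end{remark}

\begin{remark}[Poisson mixtures]
The limit experiment depends on the kernel only through $\langle f_\theta/f_0,f_\eta/f_0\rangle=e^{\theta\eta}$. This identity also holds for Poisson kernels with mean $\lambda_0+\theta\sqrt{\lambda_0}$, where $\lambda_0>R^2$. These kernels satisfy the assumptions, since the required envelopes grow at most exponentially in $x$ and the sequences $x^j\lambda^x$ are linearly independent. All results of this section therefore hold for such Poisson mixtures too.
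\end{remark}

\subsection{The $m$-out-of-$n$ bootstrap}

By Theorem~\ref{thm:limit}, bootstrap samples of size $m_n=o(n)$ estimate the null law consistently at every fixed $G_*$. However, they erase all the weak components of $G_n^a$.

\begin{proposition}[Size of the $m$-out-of-$n$ test]\label{prop:mn}
Let $m_n\to\infty$ and $m_n/n\to0$, and let $\gamma_p(\alpha)$ be the $\alpha$-quantile of $\Gamma_p$. Then
\[
 \liminf_{R\to\infty}\liminf_{n\to\infty}\sup_{G\in\cO_p}
 \PP_G\bigl\{\sL_{m_n}(\widehat G_{n,p})([T_n,\infty))\leq\alpha\bigr\}\geq1-e^{-\gamma_p(\alpha)}>\alpha.
\]
\end{proposition}

For $\alpha=0.05$, the bound is about $0.30$, $0.56$ and $0.86$ for $p=2$, $3$ and $5$.

\section{A corrected test with finite-sample validity}\label{sec:repair}

We return to a general kernel. The failures above come from calibrating at a single estimate of $h$. Following \citet{BergerBoos1994} and \citet{Dufour2006}, we maximize the $p$-value over a confidence set instead, and we use the split likelihood set of \citet{Wasserman2020}.

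Fix $\beta\in(0,\alpha)$. Let $\ell'$ be the log-likelihood of the first $\lfloor n/2\rfloor$ observations, and let $\widetilde G$ be the maximum likelihood estimator over $\cO_p$ computed from the others. Define
\[
 \mathcal D_n:=\{G\in\cO_p:\ell'(G)>\ell'(\widetilde G)+\log\beta\},\qquad
 \overline\pv_n:=\beta+\sup_{G\in\mathcal D_n}\sL_n(G)\bigl([T_n,\infty)\bigr).
\]
The statistic $T_n$ still uses the whole sample.

\begin{theorem}[Level and local power]\label{thm:repair}
For every $n\geq2$, $\sup_{G\in\cO_p}\PP_G(\overline\pv_n\leq\alpha)\leq\alpha$. In the setting of Corollary~\ref{cor:regular},
\[
 \PP_{G_n}(\overline\pv_n\leq\alpha)\longrightarrow\operatorname{pow}_h(\alpha-\beta).
\]
\end{theorem}

The proof appears in Appendix~\ref{app:repair}. The level bound is the standard Berger--Boos argument. The new point is the power statement: near a regular null, the corrected test has the same limiting power as the BLRT at level $\alpha-\beta$. By continuity of $\operatorname{pow}_h$, the loss vanishes as $\beta\downarrow0$. Used sequentially, the corrected test overestimates the order with probability at most $\alpha$, for every $n$ and every finite mixture.

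\section{Discussion}\label{sec:discussion}

The BLRT is asymptotically exact when the true order equals the null order, but it does not control its error over the whole null hypothesis. Both failures are caused by the finite component budget. Resampling from the fitted density adds noise to directions that already contain noise, and this changes how the likelihood allocates its spare atoms.

The results have limits. The kernel in Theorem~\ref{thm:pointwise} was built for the purpose. It rules out a general pointwise validity theorem under strong identifiability, but it does not decide pointwise validity for the ordinary Gaussian location kernel. Theorem~\ref{thm:size} is an iterated limit, and we have not quantified the values of $R$ and $n$ that it requires, which may be very large. It gives lower bounds on the size, and other null sequences may be less favorable. We have also assumed global maximization over a compact parameter space. Unrestricted means and unknown component variances lead to different limit experiments and are not covered here.

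\clearpage
\appendix

\begin{center}
\textbf{\Large Appendices}
\end{center}

\section{Background and Preliminary Results}\label{app:background}

\paragraph{Rejection regions.} In $\RR\times\mathcal P(\RR)$, define
\[
 \cR_\alpha^-:=\{(t,\sM):\sM([t,\infty))<\alpha\},\qquad
 \cR_\alpha^+:=\{(t,\sM):\sM((t,\infty))\leq\alpha\}.
\]
If $(t_n,\sM_n)\to(t,\sM)$, then $\sM_n$ translated by $-t_n$ converges weakly to $\sM$ translated by $-t$. Hence $\cR_\alpha^-$ is open and $\cR_\alpha^+$ is closed. Both sets are invariant under a common translation of $t$ and $\sM$, and the rejection region lies between them. By the portmanteau theorem, $(T_n,\sM_n)\weakto(T,\sM)$ implies that every limit point of $\PP\{\sM_n([T_n,\infty))\leq\alpha\}$ lies in the interval
\begin{equation}\label{eq:sandwich}
 \bigl[\PP\{(T,\sM)\in\cR_\alpha^-\},\ \PP\{(T,\sM)\in\cR_\alpha^+\}\bigr].
\end{equation}

\paragraph{Gaussian processes.} We use four classical facts.
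\begin{enumerate}[label=(G\arabic*)]
\item If $\theta\mapsto g_\theta\in L^2(P_*)$ is $C$-Lipschitz on an interval $I$, Dudley's entropy bound shows that the oscillation of $\WW(g_\theta)$ on $I$ has mean $O(C|I|)$. If moreover $\|g_\theta\|=1$ and $|I|\geq2$, then $\EE\sup_I|\WW(g_\theta)|=O_C(\sqrt{\log|I|})$.
\item The supremum of a bounded centered Gaussian process with variances at most one exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ (the Borell--TIS inequality).
\item The maximum of a centered unit-variance Gaussian process with continuous paths on a compact metric space has no atoms (Ylvisaker's theorem; see \citealp[Chapter~1]{AzaisWschebor2009}).
\item Let $\zeta$ be centered stationary Gaussian with covariance $e^{-t^2/2}$. Let $M_1\geq M_2\geq\cdots$ be its local maximum values in $(-R,R)$. For fixed $r$, as $R\to\infty$, $(M_i^2-u_R^2)_{i\leq r}\weakto(-2\log\Gamma_i)_{i\leq r}$. The corresponding locations, divided by $R$, converge to independent uniform variables on $[-1,1]$. This is the Poisson limit for high local maxima \citep[Sections~9.5--9.6]{Leadbetter1983}.
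\end{enumerate}

\section{Proofs for Section~\ref{sec:limit}}

\subsection{The bootstrap weak limit}\label{app:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $\widehat h_{n,j}=h_{n,\widehat G_{n,j}}$ and $S_{n,j}=2\{\ell_n(\widehat G_{n,j})-\ell_n(G_*)\}$ for $q\leq j\leq k$.

\medskip\noindent\textit{Step 1: Joint convergence under $P_*$.}
Fix $M>\|h\|$. Define $\mathbb Z_n$ on $K_M$ by $\mathbb Z_n(h_{n,G})=\ell_n(G)-\ell_n(G_*)$ on $\cH_{n,k}^M$, and by $\mathbb Z_n(g)=\mathbb G_ng-\|g\|^2/2$ elsewhere. By Proposition~\ref{prop:import}(i) and (ii), $\mathbb Z_n\weakto\WW-\|\cdot\|^2/2$ in $\ell^\infty(K_M)$.

Suppose that functions converge uniformly on $K_M$ to a continuous function with a unique maximizer over $\cT_j^M$. By Hausdorff convergence and compactness, their maxima and maximizers over $\cH_{n,j}^M$ converge to those of the limit over $\cT_j^M$. Their values at $h_{n,G_n}$ converge to the value of the limit at $h$. Proposition~\ref{prop:import}(iv) and the almost sure representation theorem therefore give joint weak convergence of all these restricted quantities for $\mathbb Z_n$.

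Choose the restricted maximizer to be $\widehat h_{n,j}$ whenever $\|\widehat h_{n,j}\|\leq M$. By \eqref{eq:localize}, and because $\|H_j(\WW)\|<\infty$, we may let $M\to\infty$ to obtain
\[
 \Bigl((S_{n,j},\widehat h_{n,j})_j,\ \ell_n(G_n)-\ell_n(G_*)\Bigr)
 \weakto\Bigl((S_j(\WW),H_j(\WW))_j,\ \WW(h)-\tfrac12\|h\|^2\Bigr).
\]

\noindent\textit{Step 2: Change of measure.}
The exponential of the last limit has mean one, so $\PP_{G_n}$ is contiguous to $\PP_{G_*}$. By Le Cam's third lemma \citep[Theorem~3.10.7]{vdVW1996}, the limit under $\PP_{G_n}$ is obtained by tilting with $\exp\{\WW(h)-\|h\|^2/2\}$. Under this tilt, $\WW$ has the law of $Y$. Thus, under $\PP_{G_n}$,
\begin{equation}\label{eq:shifted}
 (S_{n,j},\widehat h_{n,j})_j\weakto(S_j(Y),H_j(Y))_j.
\end{equation}

\noindent\textit{Step 3: The bootstrap law.}
Steps 1 and 2 apply along any sequence of sample sizes tending to infinity. Along any such sequence, we therefore have the deterministic implication
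\begin{equation}\label{eq:deterministic}
 G_n'\in\cO_k,\quad h_{n,G_n'}\to g\in\cT_k\quad\Longrightarrow\quad\sL_n(G_n')\to\sL(g).
\end{equation}
The maps $h_{n,G}\mapsto\sL_n(G)$ and $g\mapsto\sL(g)$ are continuous in total variation, hence measurable. The extended continuous mapping theorem \citep[Theorem~1.11.1]{vdVW1996}, applied to \eqref{eq:shifted} and \eqref{eq:deterministic}, gives \eqref{eq:joint}, jointly over pairs of orders. Finally, $h_{m_n,\widehat G_{n,p}}=(m_n/n)^{1/2}\widehat h_{n,p}\to0$ in probability, so \eqref{eq:deterministic} with $g=0$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
When $q=p$, equations \eqref{eq:tangent} and \eqref{eq:budget} show that $\cT_p$ is a linear space and that $\cT_k+\cT_p=\cT_k$. Hence $\cT_k=\cT_p\oplus\cC$ with $\cC=\cT_k\cap\cT_p^\perp$, and $\cC\neq\{0\}$ by Assumption~\ref{ass:id}. It follows that
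\[
 T(Y)=\Bigl[\bigl(\max\{Y(g):g\in\cC,\ \|g\|=1\}\bigr)^+\Bigr]^2.
\]
In particular $\sL(g)=\sL(0)$ for all $g\in\cT_p$, so $\sL_n(\widehat G_{n,p})\to\sL(0)$ in probability.

By (G3), $\overline F$ is continuous on $[0,\infty)$. Also $\overline F(0)\geq1/2$, since the maximum dominates a standard normal variable. Therefore $\min\{\overline F,1/2\}$ is uniformly continuous on $\RR$, and
\begin{equation}\label{eq:tails}
 \sup_t\bigl|\min\{\sM([t,\infty)),\tfrac12\}-\min\{\overline F(t),\tfrac12\}\bigr|\longrightarrow0
 \qquad\text{as }d_{\mathrm P}(\sM,\sL(0))\to0.
\end{equation}
Consequently $\min\{\pv_n,1/2\}\weakto\min\{\overline F(T(Y)),1/2\}$. For $h\in\cT_p$, the probability integral transform gives $\PP\{\overline F(T(Y))\leq\alpha\}=\alpha$ for $0<\alpha<1/2$. So the limit has no atom in $(0,1/2)$ when $h=0$, and by equivalence of laws it has none for any $h$. All three assertions follow.
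\end{proof}

\subsection{Failure at a fixed null}\label{app:pointwise}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
We construct a kernel for each integer $N\geq10$. The stochastic orders below refer to $N\to\infty$ in the limit experiment.

\medskip\noindent\textit{Step 1: Construction of the kernel.}
Decompose $\RR^{3N+3}$ orthogonally as $\RR v_0\oplus\sE\oplus\sA\oplus\sB$. Here $v_0,v_1,v_2$ are orthonormal, $\sE=\operatorname{span}(v_1,v_2)$, $\dim\sA=N$, and $\dim\sB=2N$. Subscripts denote orthogonal projections. We identify a vector $v$ with the function $x\mapsto v^\top x$, which is an isometry into $L^2(P_*)$ for $P_*=N(0,I)$. The set
\[
 \mathcal K:=\{a\in\sA:\|a\|\leq N\}\ \cup\ \{tv_2:|t|\leq N^2\}\ \cup\ \{N^2v_2+b:b\in\sB,\ \|b\|\leq N\}
\]
is compact and path connected. Take a path in $\mathcal K$ through a fine finite net and approximate it by polynomials. This gives a polynomial curve $\gamma:[-1,1]\to\RR v_2\oplus\sA\oplus\sB$ whose range is within Hausdorff distance $1/N$ of $\mathcal K$. For $\delta\in(0,1]$, put
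\[
 \mathbf m(\theta):=\delta\theta\{v_0+\theta v_1+\theta\gamma(\theta)\}.
\]
The curve $\mathbf m$ is injective. Assumptions~\ref{ass:smooth} and \ref{ass:gc} follow, by the chain rule, from the Gaussian location family on a ball containing the curve. Integrating out all coordinates except $v_0^\top x$ leaves the kernel $N(\delta\theta,1)$, which gives Assumption~\ref{ass:id}.

Expand $e^{v^\top x-\|v\|^2/2}=\sum_l\mathrm{He}_l[v]/l!$ into terms homogeneous of degree $l$ in $v$. Different degrees are orthogonal, and $\langle\mathrm{He}_l[v],\mathrm{He}_l[v']\rangle=l!\,(v^\top v')^l$. Then $f_0'/f_0=\delta v_0$ and
\[
 \frac{Q_\theta}{\delta}=v_1+\gamma(\theta)+r_\theta,\qquad
 r_\theta=\sum_{l\geq2}\frac{\delta^{l-1}\theta^{l-2}}{l!}\,\mathrm{He}_l[v_0+\theta v_1+\theta\gamma(\theta)].
\]
The remainder $r_\theta$ is orthogonal to all linear functions, so \eqref{eq:V} applies. Moreover $\|r_\theta\|+\|\partial_\theta r_\theta\|\leq C_\gamma\delta$. Using (G1), fix $\delta$ so small that
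\[
 \sup_\theta\|r_\theta\|\leq1/N,\qquad\EE\sup_\theta|\WW(r_\theta)|\leq1/N.
\]

\noindent\textit{Step 2: Evaluation of $V_1$ and $V_2$.}
Let $Z$ be the standard normal vector representing $\WW$ on $\sE\oplus\sA\oplus\sB$. For $Y=\WW+\langle h,\cdot\rangle$, let $y$ be the vector representing $Y$ on the same space, and put
\[
 \Delta:=\|y_\sE\|+\frac{\|Z\|+\|h\|}N+\sup_\theta|\WW(r_\theta)|.
\]
We claim that, with absolute implied constants,
\begin{equation}\label{eq:V12}
 V_1(Y)^{1/2}=\|y_\sA\|+O(\Delta),\qquad V_2(Y)^{1/2}=\max\{\|y_\sA\|,\|y_\sB\|\}+O(\Delta).
\end{equation}
Since $\cC_r$ is a cone, $V_r(Y)^{1/2}$ is the supremum of $Y$ over $\{g\in\cC_r:\|g\|\leq1\}$. Let $\overline\cC_r$ be the set of sums $\sum_{j\leq r}c_j(v_1+\kappa_j)$ with $c_j\geq0$ and $\kappa_j\in\mathcal K$. Pair $g=\sum_jc_jQ_{\theta_j}/\delta$ with $\bar g=\sum_jc_j(v_1+\kappa_j)$ whenever $\|\gamma(\theta_j)-\kappa_j\|\leq1/N$ for all $j$. Every element of either cone has a partner in the other. Both partners have $v_1$-coordinate $c=\sum_jc_j$, so $c\leq\min\{\|g\|,\|\bar g\|\}$, and
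\begin{equation}\label{eq:pair}
 \|g-\bar g\|\leq2c/N,\qquad|Y(g)-y^\top\bar g|\leq2c\Delta.
\end{equation}
As $\|y\|/N\leq\Delta$, it suffices to evaluate the supremum of $y^\top\bar g$ over the unit ball of $\overline\cC_r$.

Every $\bar g\in\overline\cC_1$ satisfies $\|\bar g_\sB\|\leq|v_2^\top\bar g|/N\leq\|\bar g\|/N$. If $\bar g\in\overline\cC_2$ and $\bar g_\sA\neq0$, then one summand comes from the first piece of $\mathcal K$. The $v_2$- and $\sB$-coordinates of $\bar g$ then come from the other summand alone, so again $\|\bar g_\sB\|\leq\|\bar g\|/N$. This gives the upper bounds in \eqref{eq:V12}.

For the lower bounds, $\overline\cC_1$ contains $v_1+a$ for every $a\in\sA$ of norm $N$. Likewise, $\overline\cC_2$ contains
\[
 (v_1-N^2v_2)+(v_1+N^2v_2+b)=2v_1+b
\]
for every $b\in\sB$ of norm $N$. Taking $a$ and $b$ in the directions of $y_\sA$ and $y_\sB$ proves \eqref{eq:V12}.

\medskip\noindent\textit{Step 3: The observed statistic and the null fit.}
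For $h=0$ we have $y=Z$ and $\Delta=O_P(1)$. Hence $V_1/N\to1$, $V_2/N\to2$, and $T/N\to1$ in probability. The maximizer $\widehat g_1$ satisfies $\|\widehat g_1\|^2=\WW(\widehat g_1)=V_1$. Let $\bar g\in\overline\cC_1$ be its partner. By \eqref{eq:pair} and the bound $\|\bar g_\sB\|\leq\|\bar g\|/N$,
\[
 V_1=Z^\top\bar g+o_P(N)=Z_\sA^\top\bar g+o_P(N)=\langle Z_\sA,\widehat g_1\rangle+o_P(N).
\]
Therefore $\|\widehat g_1-Z_\sA\|^2=\|Z_\sA\|^2-V_1+o_P(N)=o_P(N)$.

\medskip\noindent\textit{Step 4: The bootstrap statistic.}
Let $\WW'$ be an independent copy of $\WW$, and put $T'=T(\WW'+\langle\widehat g_1,\cdot\rangle)$. Given $\WW$, the variable $T'$ has law $\sL(\widehat g_1)$. The corresponding vector is $y'=Z'+Z_\sA+o_P(\sqrt N)$. Hence $\|y'_\sA\|^2/N\to2$ and $\|y'_\sB\|^2/N\to2$ in probability, and the error term in \eqref{eq:V12} is $o_P(\sqrt N)$. It follows that $T'/N\to0$ in probability, so
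\[
 \EE\,\sL(\widehat g_1)\bigl([T,\infty)\bigr)=\PP(T'\geq T)\longrightarrow0.
\]
By Markov's inequality, $\PP\{(T,\sL(\widehat g_1))\in\cR_\alpha^-\}\geq1-\eps$ for some $N$. For this fixed kernel, Theorem~\ref{thm:limit} and \eqref{eq:sandwich} complete the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:size}}\label{app:size}

\subsection{Peaks of the score process}

Write $\varrho(\theta,\eta)=\langle e_\theta,e_\eta\rangle$ and $\xi(\theta)=\WW(e_\theta)$. The unit vectors $\kappa_\theta(x)=e^{\theta x-\theta^2}$ satisfy $\langle\kappa_\theta,\kappa_\eta\rangle=e^{-(\theta-\eta)^2/2}$. Thus $\zeta(\theta):=\WW(\kappa_\theta)$ is the stationary process in (G4). For $\theta\neq0$,
\begin{equation}\label{eq:stationary}
 e_\theta=\frac{\kappa_\theta-e^{-\theta^2/2}(1+\theta x)}{\{1-(1+\theta^2)e^{-\theta^2}\}^{1/2}}.
\end{equation}

\begin{lemma}[Correlations of the normalized scores]\label{lem:corr}
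There is an absolute constant $C$ such that, for all real $\theta$ and $\eta$,
\[
 0<\varrho(\theta,\eta)\leq Ce^{-(\theta-\eta)^2/8},\qquad\|e_\theta-e_\eta\|\leq C|\theta-\eta|.
\]
For every $\delta>0$, $\sup_{|\theta-\eta|\geq\delta}\varrho(\theta,\eta)<1$.
\end{lemma}

\begin{proof}
In terms of Hermite polynomials, $Q_\theta=\sum_{l\geq2}\theta^{l-2}\mathrm{He}_l/l!$. Hence $\langle Q_\theta,Q_\eta\rangle=\chi(\theta\eta)$, where
\[
 \chi(t)=\frac{e^t-1-t}{t^2}=\int_0^1(1-v)e^{vt}\,dv>0.
\]
We have $\chi(t)\leq1/2$ for $t\leq0$, and $\chi(t)$ is comparable to $e^t/(1+t)^2$ for $t\geq0$. Put $t_0=|\theta-\eta|$. If $\theta\eta\geq0$, the identity $(1+\theta^2)(1+\eta^2)=(1+\theta\eta)^2+t_0^2$ gives $\varrho\leq C(1+t_0^2)e^{-t_0^2/2}$. If $\theta\eta<0$, then $t_0^2/2\leq\theta^2+\eta^2\leq t_0^2$, and $\varrho\leq C(1+t_0^2)^2e^{-t_0^2/4}$. This proves the first bound.

The Lipschitz bound follows from the Hermite series on $[-1,1]$. Outside this interval it follows from \eqref{eq:stationary} and $\|\partial_\theta\kappa_\theta\|=1$.

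Finally, suppose $\varrho(\theta_n,\eta_n)\to1$ with $|\theta_n-\eta_n|\geq\delta$. By the first bound, $\theta_n-\eta_n$ is bounded. Along a bounded subsequence we obtain $e_\theta=e_\eta$ with $\theta\neq\eta$, which the coefficients of $\mathrm{He}_2$ and $\mathrm{He}_3$ exclude. If $|\theta_n|\to\infty$, then \eqref{eq:stationary} gives $\limsup_n\varrho(\theta_n,\eta_n)\leq e^{-\delta^2/2}$. Both cases are contradictions.
\end{proof}

The $e_\theta$ are linearly independent, so each element of $\cC_r$ has a unique expression $g=\sum_ic_ie_{\theta_i}$ with distinct $\theta_i$ and $c_i>0$. We call the $\theta_i$ its atoms and the $c_i$ its coefficients. Let $\sep(g)$ be the least distance between two atoms, with $\sep(g)=\infty$ if there are fewer than two. The next lemma applies both to the true signal and to the fitted signal.

\begin{lemma}[The likelihood selects the highest peaks]\label{lem:peaks}
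Fix integers $m\geq0$ and $r\geq2$. Along a sequence $R\to\infty$, let
\[
 h=\sum_{j=1}^m(u+a_{j,R})e_{\eta_j},\qquad a_{j,R}\to a_j\in\RR,\qquad\sep(h)/\log R\to\infty,
\]
where the distinct points $\eta_j\in[-R,R]$ may depend on $R$. Let $Y=\WW+\langle h,\cdot\rangle$. There are random variables $A_1,\ldots,A_m$ and $N_1\geq\cdots\geq N_r$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item With $z_j\sim N(a_j,1)$ independent of each other and of $\Gamma$,
\[
 \bigl((A_j-u)_{j\leq m},\ (N_i^2-u^2)_{i\leq r}\bigr)\weakto\bigl((z_j)_{j\leq m},\ (-2\log\Gamma_i)_{i\leq r}\bigr).
\]
\item If $y_1\geq\cdots\geq y_r$ are the $r$ largest of the $A_j$ and $N_i$, then $V_l(Y)=\sum_{i\leq l}y_i^2+o_P(1)$ for $1\leq l\leq r$.
\item With probability tending to one, $\widehat g_l$ has exactly $l$ atoms. Its ordered coefficients are $y_i+o_P(1)$ for $i\leq l$, and $\sep(\widehat g_l)/\log R\to\infty$ in probability.
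\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $Y(e_\theta)$ to $Y_\theta$. Fix any constant $L\geq1$ and put $w=L\log R$. Let $\Sigma=\{0,-R,R,\eta_1,\ldots,\eta_m\}$, and define two overlapping subsets of $[-R,R]$:
\[
 \cN:=\{\theta:\operatorname{dist}(\theta,\Sigma)\leq(r+1)w\},\qquad
 \cF:=\{\theta:\operatorname{dist}(\theta,\Sigma)\geq w\}.
\]
By (G1),
\begin{equation}\label{eq:near}
 \sup_\cN|\xi|=O_P(\sqrt{\log w})=o_P(u).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of the $e_{\eta_j}$, and put $\xi^\perp(\theta)=\WW(e_\theta-\Pi e_\theta)$. The process $\xi^\perp$ is independent of $(\xi(\eta_j))_j$. By Lemma~\ref{lem:corr}, the Gram matrix of the $e_{\eta_j}$ tends to the identity, and $\varrho(\theta,\eta_j)\leq Ce^{-w^2/8}$ on $\cF$. Together with \eqref{eq:stationary}, this gives
\begin{equation}\label{eq:far}
 \sup_{\theta\in\cF}\bigl\{|Y_\theta-\zeta(\theta)|+|Y_\theta-\xi^\perp(\theta)|\bigr\}=O_P(1/R).
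\end{equation}

\noindent\textit{Step 1: A cluster of atoms gains no more than one peak.}
Let $\mathcal G$ be the set of unit vectors in $\cC_r$ whose atoms lie in some interval of length $rw$. We claim that
\begin{equation}\label{eq:cluster}
 \sup_{g\in\mathcal G}Y(g)\leq u\{1+o_P(1)\}.
\end{equation}
Since $\varrho>0$, the coefficients of $g\in\mathcal G$ satisfy $\sum_ic_i^2\leq1$, and hence $\sum_ic_i\leq\sqrt r$. Choose $O(R)$ intervals $I\subset[-R,R]$ of length $rw+1$ such that the atoms of each $g\in\mathcal G$ lie in one of them. The supremum of $\WW(g)$ over those $g$ with atoms in $I$ is at most $\sqrt r\sup_I|\xi|$, so its mean is $O(\sqrt{\log w})$. Each $\WW(g)$ has variance one. Thus (G2) and a union bound give
\[
 \sup_{g\in\mathcal G}\WW(g)\leq\sqrt{2\log R}+o_P(u)=u\{1+o_P(1)\}.
\]
If every atom of $g$ is at distance at least $w$ from every $\eta_j$, then $\langle h,g\rangle=o(1)$ uniformly. Otherwise, all atoms lie within $(r+1)w$ of a single $\eta_j$. In that case $\WW(g)=o_P(u)$ by \eqref{eq:near}, and $\langle h,g\rangle\leq u+a_{j,R}+o(1)$, again uniformly. This proves \eqref{eq:cluster}.

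\medskip\noindent\textit{Step 2: The high level set splits into short classes.}
Choose a constant $b$ with $\varrho(\theta,\eta)\leq0.1$ for $|\theta-\eta|\geq b$, and let $E=\{\theta\in[-R,R]:Y_\theta\geq0.9u\}$. Two points of $E$ at a distance between $b$ and $w$ would give
\[
 Y\Bigl(\frac{e_\theta+e_\eta}{\|e_\theta+e_\eta\|}\Bigr)\geq\frac{1.8u}{\sqrt{2.2}}>1.2u.
\]
By \eqref{eq:cluster}, the probability of such a pair tends to zero. From now on we work on events of probability tending to one. The relation $|\theta-\eta|<b$ then partitions $E$ into compact classes of diameter less than $b$, at mutual distances greater than $w$. The \emph{height} of a class is the maximum of $Y_\theta$ on it.

\medskip\noindent\textit{Step 3: Signal classes.}
We have $Y_{\eta_j}=u+a_j+\xi(\eta_j)+o(1)$, so $\eta_j\in E$. Let $A_j$ be the height of its class. If $\theta\in\cN$ is at distance at least $b$ from every $\eta_j$, then $Y_\theta\leq0.1u+o_P(u)$ by \eqref{eq:near}. So these $m$ classes are the only ones that meet $\cN$.

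Fix $\delta>0$. For $\delta\leq|\theta-\eta_j|\leq b$, Lemma~\ref{lem:corr} gives $Y_\theta\leq(1-c_\delta)u+O_P(1)$ with $c_\delta>0$. For $|\theta-\eta_j|\leq\delta$,
\[
 Y_\theta\leq Y_{\eta_j}+\sup_{|t-\eta_j|\leq\delta}|\xi(t)-\xi(\eta_j)|+o(1),
\]
and the supremum has mean $O(\delta)$ by (G1). Since $\delta$ is arbitrary,
\begin{equation}\label{eq:signal}
 A_j=u+a_j+\xi(\eta_j)+o_P(1).
\end{equation}

\noindent\textit{Step 4: Noise classes.}
Let $N_1\geq N_2\geq\cdots$ be the heights of the remaining classes. By (G4), the $r$ highest local maxima of $\zeta$ have values $M_i=u+o_P(1)$, lie outside $\cN$, and are more than $b$ apart. By \eqref{eq:far}, they belong to distinct noise classes. Hence $N_i\geq M_i-O_P(1/R)$ for $i\leq r$.

Conversely, take one of the $r$ highest noise classes, and enlarge its convex hull by one on each side. The resulting interval lies in $\cF$, and $Y_\theta<0.9u$ at its endpoints. By \eqref{eq:far}, $\zeta$ has a local maximum in its interior whose value is within $O_P(1/R)$ of the height of the class. Distinct classes give distinct local maxima. Thus $N_i=M_i+O_P(1/R)$, and (G4) gives the limit of $(N_i^2-u^2)_{i\leq r}$.

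For independence, define for a function $x$ on $\cF$
\[
 \mathcal M_i(x):=\sup\Bigl\{\min_{l\leq i}x(t_l):t_1,\ldots,t_i\in\cF\text{ at mutual distances at least }w\Bigr\}.
\]
This functional is $1$-Lipschitz in the supremum norm, and $N_i=\mathcal M_i(Y)$ by Steps 2 and 3. By \eqref{eq:far}, $N_i^2=\mathcal M_i(\xi^\perp)^2+o_P(1)$. The process $\xi^\perp$ is independent of the variables $\xi(\eta_j)$ in \eqref{eq:signal}, which proves (i). In particular $y_i=u+O_P(1)$ for $i\leq r$.

\medskip\noindent\textit{Step 5: The maximizers.}
Let $t_i$ be a point at which the $i$th highest class attains its height $y_i$. The choice $g=\sum_{i\leq l}y_ie_{t_i}$ gives
\begin{equation}\label{eq:Vlower}
 V_l(Y)\geq\sum_{i\leq l}y_i^2-O_P(u^2e^{-w^2/8})=\sum_{i\leq l}y_i^2-o_P(1).
\end{equation}
Now split the atoms of $\widehat g_l$ at all gaps longer than $w$. This writes $\widehat g_l$ as a sum of $l'\leq l$ blocks $g^{(i)}$, each a positive multiple of an element of $\mathcal G$. The blocks have positive inner products, so
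\[
 V_l(Y)\leq\sum_{i\leq l'}\bigl\{2Y(g^{(i)})-\|g^{(i)}\|^2\bigr\}.
\]
By \eqref{eq:cluster}, each summand is at most $u^2\{1+o_P(1)\}$. Comparison with \eqref{eq:Vlower} forces $l'=l$, and each summand is at least $u^2\{1-o_P(1)\}$. Each block is therefore a single term $c_ie_{\theta_i}$, and the $\theta_i$ lie in distinct classes of $E$.

Order the atoms by decreasing $Y_{\theta_i}$. Then $0\leq Y_{\theta_i}\leq y_i$ and
\[
 V_l(Y)\leq\sum_{i\leq l}\bigl\{Y_{\theta_i}^2-(c_i-Y_{\theta_i})^2\bigr\}.
\]
With \eqref{eq:Vlower}, this proves (ii) and gives $c_i=y_i+o_P(1)$. We have also shown that $\PP\{\sep(\widehat g_l)>L\log R\}\to1$. Since $L$ was arbitrary and $\widehat g_l$ does not depend on it, (iii) follows.
\end{proof}

\subsection{Rejection probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\textit{Step 1: The limit in $n$.}
For finite $a$, Taylor expansion of \eqref{eq:Gn} in $L^2(P_*)$ gives
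\[
 h_{n,G_n^a}\longrightarrow\frac{\tau^2}2(x^2-1)+\sum_{j=2}^sc_j\Bigl(\frac{f_{\eta_j}}{f_0}-1\Bigr)
 =(u+a)\sum_{j=1}^se_{\eta_j}+x\sum_{j=2}^sc_j\eta_j,
\]
where we used $e_0=(x^2-1)/\sqrt2$. By \eqref{eq:V}, the multiple of $x$ is irrelevant. For $a=-\infty$ the limit is zero. Thus Theorem~\ref{thm:limit} applies for each fixed $R$. As $R\to\infty$, Lemma~\ref{lem:peaks} applies with $r=s+1$, and with $m=s$ or $m=0$ respectively.

\medskip\noindent\textit{Step 2: The statistic and the null fit.}
By Lemma~\ref{lem:peaks}(i), $N_i-u\to0$ in probability, while $A_j-u$ has the almost surely nonzero limit $z_j$. With probability tending to one, the $s+1$ highest peaks are therefore the signal peaks with $A_j>u$, followed by $N_1,N_2,\ldots$. Parts (ii) and (iii) of the lemma give
\begin{equation}\label{eq:Tlimit}
 T(Y)-u^2=y_{s+1}^2-u^2+o_P(1)\weakto-2\log\Gamma_{D+1}.
\end{equation}
Jointly with this, $(A_j-u)_j$ converges to $(z_j)_j$, and the ordered coefficients of $\widehat g_s$, minus $u$, converge to the ordered values of $z_1^+,\ldots,z_s^+$. Moreover $\sep(\widehat g_s)/\log R\to\infty$ in probability.

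\medskip\noindent\textit{Step 3: The bootstrap law.}
For $\mathbf a\in\RR^s$, let $\sM_{\mathbf a}$ be the law of $-2\log\Gamma'_{D'+1}$, where $D'$ is a sum of independent Bernoulli variables with means $\Phi(-a_j)$. This law is continuous and symmetric in $\mathbf a$. Let $\widetilde\sL$ denote $\sL$ translated by $-u^2$. The derivation of \eqref{eq:Tlimit} shows that $\widetilde\sL(g)\to\sM_{\mathbf a}$ along every deterministic sequence $g$ with coefficients $u+a_j+o(1)$ and $\sep(g)/\log R\to\infty$. Apply this to an almost surely convergent representation of the variables in Step 2. We obtain, jointly with $(A_j-u)_j$,
\begin{equation}\label{eq:pairlimit}
 \bigl(T(Y)-u^2,\ \widetilde\sL(\widehat g_s)\bigr)\weakto\bigl(-2\log\Gamma_{D+1},\ \sM_{z^+}\bigr).
\end{equation}
The law $\sM_{z^+}$ has no atoms, and its upper tail at $-2\log\Gamma_{D+1}$ is $F_z(\Gamma_{D+1})$. Since $F_z$ is strictly increasing on $(0,\infty)$, this tail equals $\alpha$ with probability zero. The limit in \eqref{eq:pairlimit} therefore lies in each of $\cR_\alpha^-$ and $\cR_\alpha^+$ with probability $\Psi_p(\alpha,a)$. By the portmanteau theorem and translation invariance, both endpoints of \eqref{eq:sandwich} converge to this number as $R\to\infty$. This proves \eqref{eq:sizelimit}.

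\medskip\noindent\textit{Step 4: Sequential testing.}
We may assume that $a$ is finite, since otherwise $\Psi_p^0(\alpha,a)=0$. Let $\mathcal E_j$ be the event that the limiting pair for the test of $\cO_j$ within $\cO_{j+1}$ lies in $\cR_\alpha^-$. The joint convergence in Theorem~\ref{thm:limit} gives
\[
 \liminf_n\PP_{G_n^a}(\widehat k_n>p)\geq\PP(\mathcal E_1\cap\cdots\cap\mathcal E_p).
\]
Let $\mathcal A$ be the event that $\min_jA_j>u+u^{-1/2}$. By Step 3 and the portmanteau theorem, $\liminf_R\PP(\mathcal A\cap\mathcal E_p)\geq\Psi_p^0(\alpha,a)$.

Now fix $j\leq s$. On $\mathcal A$, the statistic $V_j-V_{j-1}=y_j^2+o_P(1)$ is at least $u^2+2\sqrt u-o_P(1)$. Its bootstrap law is generated by $\widehat g_{j-1}$, where $\widehat g_0=0$. This fit has $j-1$ well-separated atoms with coefficients $u+O_P(1)$. By the argument of Step 3 with $j-1$ in place of $s$, the bootstrap statistic is $u^2+O_P(1)$. Hence $\PP(\mathcal A\setminus\mathcal E_j)\to0$, and \eqref{eq:seqlimit} follows.
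\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let $t_z=F_z^{-1}(\alpha)$, so that
\[
 \Psi_p^0(\alpha,a)=\EE\bigl[(1-e^{-t_z})\mathbf 1_{\{D=0\}}\bigr].
\]

\noindent\textit{Part (i).}
Since $0\leq D'\leq s$, the number $t_z$ lies between the $\alpha$-quantiles of $\Gamma_1$ and $\Gamma_{s+1}$. Thus $t_ze^{-t_z}\geq c_0$ for some $c_0=c_0(\alpha,s)>0$. On $\{D=0\}$ we have $\PP(D'\geq1\mid z)\geq\omega:=\Phi(-z_1)$. Consequently
\[
 F_z(t)\leq(1-\omega)\PP(\Gamma_1\leq t)+\omega\PP(\Gamma_2\leq t)=1-e^{-t}-\omega te^{-t},
\]
and so $1-e^{-t_z}\geq\alpha+c_0\omega$. Using $\EE\omega=\Phi(-a/\sqrt2)$ and $\PP(D>0)\leq s\Phi(-a)$, we obtain
\[
 \Psi_p^0(\alpha,a)\geq\alpha+c_0\Phi(-a/\sqrt2)-(\alpha+c_0)s\Phi(-a).
\]
This exceeds $\alpha$ for large $a$, because $\Phi(-a)=o\{\Phi(-a/\sqrt2)\}$.

\medskip\noindent\textit{Part (ii).}
Unconditionally, $D'$ is binomial with parameters $s$ and
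\[
 \bar\omega=\EE\Phi(-z_1^+)\geq\Phi(-a/\sqrt2)-\Phi(-a).
\]
Since $\PP(\Gamma'_j\leq\Gamma_1)=2^{-j}$, we have $\EE F_z(\Gamma_1)=\EE2^{-D'-1}=\frac12(1-\bar\omega/2)^s$. Markov's inequality gives
\[
 \Psi_p^0(\alpha,a)\geq1-s\Phi(-a)-\frac{e^{-s\bar\omega/2}}{2\alpha}.
\]
Fix $\eps\in(0,1)$ and take $a=\{(4-2\eps)\log s\}^{1/2}$. Then $s\Phi(-a)\leq s^{-1+\eps}$ and $s\bar\omega\geq s^{\eps/2+o(1)}$. Since $\eps$ is arbitrary, (ii) follows.

\medskip\noindent\textit{Part (iii).}
Uniformly in $z$, $F_z(t)=t\prod_j\Phi(z_j^+)+O(t^2)$ as $t\downarrow0$, and the product is at least $2^{-s}$. Hence $(1-e^{-t_z})/\alpha\to\prod_j\Phi(z_j^+)^{-1}$ uniformly. Integrating over $\{D=0\}$ gives (iii).

The final assertion follows from Theorem~\ref{thm:size}, since $G_n^a\in\cO_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mn}]
Under $G_n^a$, Theorem~\ref{thm:limit} gives the limiting pair $(T(Y),\sL(0))$. As $R\to\infty$, equation \eqref{eq:Tlimit} with $a=-\infty$ shows that $\widetilde\sL(0)$ tends to the law of $-2\log\Gamma_p$. Using \eqref{eq:Tlimit} for finite $a$, together with \eqref{eq:sandwich}, the iterated lower limit is at least $\PP\{\Gamma_{D+1}<\gamma_p(\alpha)\}$. As $a\to\infty$, this tends to $1-e^{-\gamma_p(\alpha)}$. Finally, $\gamma_p(\alpha)>\gamma_1(\alpha)=-\log(1-\alpha)$ for $p\geq2$.
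\end{proof}

\section{Proofs for Section~\ref{sec:repair}}\label{app:repair}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The set $\mathcal D_n$ is open in $\cO_p$ and contains $\widetilde G$. The map $G\mapsto\sL_n(G)$ is continuous in total variation, so the supremum in $\overline\pv_n$ can be taken over a fixed countable dense set and is measurable.

\medskip\noindent\textit{Step 1: Level.}
Let $G\in\cO_p$. Given $\widetilde G$, the variable $\exp\{\ell'(\widetilde G)-\ell'(G)\}$ has mean one under $\PP_G$. Hence $\PP_G(G\notin\mathcal D_n)\leq\beta$ by Markov's inequality, and
\[
 \PP_G(\overline\pv_n\leq\alpha)\leq\beta+\PP_G\bigl\{\sL_n(G)([T_n,\infty))\leq\alpha-\beta\bigr\}\leq\alpha.
\]

\noindent\textit{Step 2: Local power.}
Under $P_*$, equation \eqref{eq:localize} for the second part of the sample gives $\|h_{n,\widetilde G}\|=O_P(1)$. Proposition~\ref{prop:import}(i) and (ii) for the first part then give $\ell'(\widetilde G)-\ell'(G_*)=O_P(1)$. Applying \eqref{eq:localize} to the first part, we find
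\[
 \sup_{G\in\mathcal D_n}\|h_{n,G}\|=O_P(1).
\]
By contiguity, the same holds under $\PP_{G_n}$.

For fixed $M$, every sequence of points of $\cH_{n,p}^M$ has a subsequence converging to a point of $\cT_p$. Since $q=p$, we have $\sL=\sL(0)$ on $\cT_p$. By \eqref{eq:deterministic}, it follows that $\sup_{G\in\mathcal D_n}d_{\mathrm P}(\sL_n(G),\sL(0))\to0$ in probability. Equation~\eqref{eq:tails} now gives
\[
 \min\{\overline\pv_n-\beta,\tfrac12\}\weakto\min\{\overline F(T(Y)),\tfrac12\}.
\]
The limit has no atom at $\alpha-\beta$, which proves the second assertion.
\end{proof}

\end{document}
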